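\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2em,label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}

\title[Circle diffeomorphisms with non-Lipschitz conjugacy]
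{A short construction of $C^2$ circle diffeomorphisms of constant type with non-Lipschitz conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E10; Secondary 37C15, 42A55, 46E35}
\keywords{Circle diffeomorphisms, constant type, contraction principle, lacunary series, Besov spaces}

\begin{document}

\begin{abstract}
Li and Wang showed that every rotation of constant type can be approximated, in $C^2$ and in $B^2_{2,q}$ for any $q>1$, by diffeomorphisms with the same rotation number whose conjugacy to the rotation is not Lipschitz. We give a short, self-contained proof of their theorem, with all of its Besov, Sobolev, and weak Dini conclusions. The second derivative is prescribed in the linearizing coordinate by an explicit series, and the conjugacy comes from one application of the contraction principle in $L^2$. No inductive construction, linearization theorem, or distortion estimate is needed. In addition, the second derivatives of our examples have the endpoint modulus of continuity $(\ln(1/t))^{-1/2}$.
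\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

We identify functions on $\T\defeq\R/\Z$ with $1$-periodic functions on $\R$, and we represent circle maps by their lifts. Thus $\mathcal D^0(\T)$ consists of the increasing homeomorphisms of $\R$ that commute with $x\mapsto x+1$, and $\mathcal D^2(\T)$ consists of the $C^2$ diffeomorphisms among them. Put
\[
R_\alpha(x)\defeq x+\alpha,\qquad
\rho(F)\defeq\lim_{n\to\infty}\frac{F^n(0)}n,\qquad
\mathcal F^2_\alpha\defeq\{F\in\mathcal D^2(\T):\rho(F)=\alpha\},
\]
and let $\|x\|$ be the distance from $x\in\R$ to the nearest integer.

\begin{definition}\label{def:constant-type}
A number $\alpha$ is of \emph{constant type} when, for some $c>0$,
\begin{equation}\label{eq:constant-type}
|k|\,\|k\alpha\|\ge c\qquad(k\in\Z\setminus\{0\}).
\end{equation}
\end{definition}

Such a pair $\alpha,c$ is fixed from now on. A \emph{normalized conjugacy} of $F\in\mathcal F_\alpha^2$ is a map $h\in\mathcal D^0(\T)$ with $F\circ h=h\circ R_\alpha$ and $h(0)=0$. If $\widetilde h$ is any other conjugacy, then $h^{-1}\circ\widetilde h-\id$ is continuous and $R_\alpha$-invariant, hence constant. So $h$ is unique, and every conjugacy has the form $h\circ R_\theta$.

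\subsection{Background and motivation}\label{subsec:history}

Each $F\in\mathcal F_\alpha^2$ has a normalized conjugacy $h$ by Denjoy's theorem~\cite{Den32}, and $h$ is absolutely continuous by a theorem of Katznelson and Ornstein~\cite{KO89}. A little more regularity of $F$ makes $h$ a $C^1$ diffeomorphism. It is enough that $F''$ be H\"older continuous (see Khanin and Teplinsky~\cite{KT09}) or Dini continuous (Tong, Xiao, and Li~\cite{TXL}). Continuity of $F''$ alone is not enough. This was a question of Herman~\cite{Her79}, who settled it himself~\cite{Her18} by a category argument based on Meyer's work on the linearized equation~\cite{Mey83}.

Li and Wang~\cite{LW26} recently located the transition. Their main theorem \cite[Theorem~1]{LW26} provides maps close to $R_\alpha$ for which $h'$ is unbounded although $F''\in B^0_{2,q}$ for all $q>1$. A companion result \cite[Theorem~2]{LW26} shows that $F''\in B^0_{2,1}$ forces $C^1$ conjugacy. Their counterexample starts from an $L^1$ lower bound for a small-divisor kernel and is built by induction, with two perturbations at each stage. Every stage calls on the global analytic linearization theorem of Herman and Yoccoz~\cite{Yoc84}. The regularity of the limiting conjugacy is then derived from the distortion estimates of~\cite{KO89} and a Haar description of Besov spaces.

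\smallskip
\noindent\textbf{Question.} {\it Can such a map be obtained in one step, with all its properties read off from the equation that defines it?}
\smallskip

We show that it can, using only elementary Fourier analysis.

\subsection{Function spaces and metrics}\label{subsec:spaces}

Apart from the characters $e_k(x)\defeq e^{2\pi ikx}$, all functions are real-valued. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $\N\defeq\{1,2,\dots\}$. Constants $C$ depend only on $c$ and on the cutoff $\chi$ below, and any further dependence is shown by a subscript, as in $C_p$. Put
\[
\Delta_tf\defeq f\circ R_t-f,\qquad
\Pi_sf\defeq\sum_{2^s\le|k|<2^{s+1}}\widehat f(k)e_k\quad(s\ge0).
\]
The Besov spaces, weak Dini functionals, and metrics are those of~\cite{LW26}.

\begin{definition}[Besov spaces]\label{def:besov}
Fix a smooth even function $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Let $\mathsf P_0$ be the Fourier multiplier with symbol $\chi(k)$, and let $\mathsf P_j$, $j\ge1$, have symbol $\chi(2^{-j}k)-\chi(2^{1-j}k)$. Then $f\in B^0_{p,q}(\T)$ means that $(\|\mathsf P_jf\|_p)_{j\ge0}\in\ell^q$. For $p=2$, Parseval's identity shows that this is equivalent to the finiteness of
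\[
\mathcal B_q(f)\defeq|\widehat f(0)|+\bigl\|(\|\Pi_sf\|_2)_{s\ge0}\bigr\|_{\ell^q}.
\]
\end{definition}

\begin{definition}[Moduli of continuity]\label{def:moduli}
For continuous $f$, set
\[
\omega_f(t)\defeq\sup_{|u|\le t}\|\Delta_uf\|_\infty,\qquad
\mathcal D_\gamma(f)\defeq\int_0^{1/e}\frac{\omega_f(t)}{t(\ln(1/t))^\gamma}\,dt.
\]
For $f\in L^p(\T)$, the \emph{logarithmic seminorm} is
\[
[f]_p\defeq\sup_{m\in\N}\ \sup_{|t|\le2^{-m}}\sqrt m\,\|\Delta_tf\|_p.
\]
\end{definition}

We have $[f]_2\le[f]_\infty$. Dividing a translation into steps of length at most $2^{-m}$ gives
\begin{equation}\label{eq:subadditive}
\|\Delta_tf\|_p\le(1+2^m|t|)\,m^{-1/2}[f]_p\qquad(t\in\R,\ m\in\N).
\end{equation}
Distances between lifts are measured by
\[
d_2(F_1,F_2)\defeq\max_{0\le j\le2}\|(F_1-F_2)^{(j)}\|_\infty,\qquad
\mathfrak d_q(F_1,F_2)\defeq d_2(F_1,F_2)+\mathcal B_q(F_1''-F_2'').
\]

\subsection{Main result}\label{subsec:main-result}

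The following statement contains \cite[Theorem~1]{LW26} in full. The pointwise bound in (ii) is an addition to it.

\begin{theorem}[Counterexamples with the endpoint modulus]\label{thm:main}
Let $\alpha$ be of constant type, $q_*>1$, and $\varepsilon>0$. There is a map $F\in\mathcal F_\alpha^2$, with normalized conjugacy $h$, that has the following properties.
\begin{enumerate}
\item $\mathfrak d_{q_*}(F,R_\alpha)<\varepsilon$, and $F''$ belongs to $B^0_{2,q}(\T)$ for every $q>1$ but not for $q=1$.
\item $\omega_{F''}(t)\le\varepsilon(\ln(1/t))^{-1/2}$ for $0<t\le1/2$. Hence $\mathcal D_\gamma(F'')\le\varepsilon/(\gamma-\frac12)$ for $\frac12<\gamma\le1$.
\item $h'>0$ almost everywhere, and for every $1<p<\infty$,
\[
h'\in B^0_{p,2}(\T),\qquad h-\id,\ h^{-1}-\id\in W^{1,p}(\T).
\]
\item $h'\notin L^\infty(\T)$. Hence no $C^1$ diffeomorphism conjugates $F$ to $R_\alpha$.
\end{enumerate}
\end{theorem}

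\begin{remark}[Sharpness of the modulus]\label{rem:sharpness}
The exponent $1/2$ in the bound for $\omega_{F''}$ cannot be raised. A larger exponent gives $\mathcal D_{1/2}(F'')<\infty$, and then $h$ is $C^1$ by \cite[Theorem~2 and Remark~3]{LW26}. That rigidity theorem is neither used nor reproved here. In particular, we prove $F''\notin B^0_{2,1}$ directly.
\end{remark}

\begin{remark}[Sources of the ideas]\label{rem:sources}
The multiplier $M$ of Section~\ref{sec:estimates} is the one used in \cite{Mey83,Her18,LW26}, and the parametrization $h'=e^\psi/Z$ appears, for analytic $\psi$, in \cite[Section~4]{LW26}. Differentiating the conjugacy equation so that a classical fixed point theorem applies is a method of Herman~\cite{Her85}. Here we apply it to a different problem, in which $F''\circ h$ is given and $F$ is unknown.

The lemmas of Section~\ref{sec:estimates} are essentially known, and we include their short proofs. The small-divisor sum in Lemma~\ref{lem:divisors} is R\"ussmann's argument~\cite{Rus76}, and Lemma~\ref{lem:logarithmic}(i) is Bernstein's \cite[Chapter~VI]{Zyg59}; both estimates also occur in \cite[Lemmas~2.3 and~2.4]{LW26}. Lemma~\ref{lem:exponential} is Azuma's argument for multiplicative systems~\cite{Azu67}. Cosine series over good denominators are a classical source of irregular solutions of cohomological equations; see~\cite{KN26} for a recent use. Making a sum bounded at a small cost in $L^2$, as we do in Section~\ref{sec:construction}, is a device familiar from de Leeuw, Kahane, and Katznelson~\cite{dLKK77}.
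\end{remark}

\subsection{Outline of the proof and organization of the paper}\label{subsec:strategy}

Let $F=h\circ R_\alpha\circ h^{-1}$, where $h'=e^\psi/Z$ and $Z$ is a constant. Formally,
\[
F''\circ h=Ze^{\Delta_\alpha\psi-\psi}(\Delta_\alpha\psi)'.
\]
We need $\psi$ to be unbounded while the right-hand side is continuous. We therefore choose a small continuous function $G$ and solve
\begin{equation}\label{eq:basic}
(\Delta_\alpha\psi)'=(G-\tau)\,e^{\psi-\Delta_\alpha\psi}
\end{equation}
for $\psi$ and a constant $\tau$. This equation contains no composition with an unknown map, and it can be solved by contraction in $L^2$. It also commutes with translations, so the same Lipschitz estimate shows that $(\Delta_\alpha\psi)'$ equals $G$ up to a quadratic error in the seminorm $[\,\cdot\,]_2$.

It remains to choose $G$. Split the dyadic frequency blocks into the groups $2^r\le s<2^{r+1}$. For our datum, which depends on a small parameter $\delta$, each group contributes $\delta^3+O(\delta^4)$ to the Fourier series of $\psi$ at the origin. Hence $\psi$ is unbounded above.

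Section~\ref{sec:estimates} contains the Fourier estimates. Section~\ref{sec:prescribed} solves~\eqref{eq:basic} for a general datum and studies the resulting maps. Section~\ref{sec:construction} gives the formula for $G$ and proves Theorem~\ref{thm:main}.

\section{Fourier multipliers and exponential estimates}\label{sec:estimates}

The operator $Af\defeq(\Delta_\alpha f)'$ satisfies $Ae_k=\lambda_ke_k$, where $\lambda_k\defeq2\pi ik(e^{2\pi ik\alpha}-1)$. Since $4\|t\|\le|e^{2\pi it}-1|\le2\pi\|t\|$,
\begin{equation}\label{eq:lambda}
8\pi c\le8\pi|k|\,\|k\alpha\|\le|\lambda_k|\le4\pi^2|k|\,\|k\alpha\|\qquad(k\ne0).
\end{equation}
For $v\in L^2(\T)$, define
\[
Mv\defeq\sum_{k\ne0}\lambda_k^{-1}\widehat v(k)e_k.
\]
The operator $M$ is bounded on $L^2$, preserves real functions, and commutes with translations. In the sense of distributions, $AMv=v-\widehat v(0)$.

\subsection{Small divisors in a dyadic block}

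\begin{lemma}\label{lem:divisors}
Let $s\ge0$ be an integer.
\begin{enumerate}
\item There is an integer $n_s\in[2^s,2^{s+1})$ with $|\lambda_{n_s}|\le C$.
\item Every $v\in L^2(\T)$ satisfies $\|\Pi_sMv\|_\infty\le C\|\Pi_sv\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Dirichlet's theorem gives an integer $1\le d\le2^s$ with $\|d\alpha\|\le2^{-s}$, and~\eqref{eq:constant-type} forces $d\ge c2^s$. Let $n_s=ld$ be the least multiple of $d$ that is at least $2^s$. Then $n_s<2^{s+1}$ and $l<2/c$, so $n_s\|n_s\alpha\|\le4/c$. Now apply~\eqref{eq:lambda}.

(ii) The points $k\alpha\in\T$ with $|k|<2^{s+1}$ include $0$, and by~\eqref{eq:constant-type} their mutual distances are at least $c2^{-s-2}$. Enumerating them on each side of $0$, we obtain
\[
\sum_{2^s\le|k|<2^{s+1}}|\lambda_k|^{-2}
\le4^{-s}\cdot2\sum_{j\ge1}(jc2^{-s-2})^{-2}\le C.
\]
The claim follows from the Cauchy--Schwarz inequality.
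\end{proof}

The integers $n_s$ are fixed for the rest of the paper.

\subsection{Exponential integrability}

For $f\in L^2(\T)$ of zero mean, put
\[
\|f\|_*\defeq\Bigl(\sum_{s\ge0}\|\Pi_sf\|_\infty^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:exponential}
If $f\in L^2(\T)$ has zero mean and $\|f\|_*<\infty$, then
\[
\int_\T e^f\le\exp\bigl(\|f\|_*^2\bigr),\qquad
\|f\|_p\le C_p\|f\|_*\quad(1\le p<\infty).
\]
\end{lemma}

\begin{proof}
Write $f_s\defeq\Pi_sf$ and $b_s\defeq\|f_s\|_\infty$, and discard the indices with $b_s=0$. By convexity,
\[
e^{2f_s}\le\cosh(2b_s)+b_s^{-1}\sinh(2b_s)\,f_s.
\]
A nonempty product of blocks with distinct indices of the same parity has zero mean. Indeed, if $s$ is the largest index, the frequencies of the other factors add up in absolute value to at most $2^{s-1}+2^{s-3}+\dots<2^s$. Hence, for a finite set $S$ of indices of the same parity,
\[
\int_\T\exp\Bigl(2\sum_{s\in S}f_s\Bigr)\le\prod_{s\in S}\cosh(2b_s)\le\exp\Bigl(2\sum_{s\in S}b_s^2\Bigr).
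\]
Combining the two parities by the Cauchy--Schwarz inequality gives the first bound for the partial sums of $\sum_sf_s$. Fatou's lemma, along a subsequence that converges almost everywhere, gives it for $f$. For the second bound, normalize $\|f\|_*=1$ and use $|f|^p\le C_p(e^f+e^{-f})$.
\end{proof}

By Lemma~\ref{lem:divisors}(ii), $\|Mv\|_*\le C\|v\|_2$. For $1\le p<\infty$, Lemma~\ref{lem:exponential} therefore gives
\begin{equation}\label{eq:M-Lp}
\|Mv\|_p\le C_p\|v\|_2.
\end{equation}
If $\|v\|_2\le1$ and $\|w\|_2\le1$, then also
\begin{equation}\label{eq:exp}
\|e^{Mv}\|_p\le C_p,\qquad
\|e^{Mv}-e^{Mw}\|_p\le C_p\|v-w\|_2.
\end{equation}
The first bound is Lemma~\ref{lem:exponential} for $f=pMv$. The second follows from $|e^a-e^b|\le|a-b|(e^a+e^b)$ by estimating both factors in $L^{2p}$.

\subsection{The logarithmic seminorm}

For $r\ge0$, let $J_r\defeq\{s\in\N:2^r\le s<2^{r+1}\}$.

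\begin{lemma}\label{lem:logarithmic}
\leavevmode
\begin{enumerate}
\item For $f\in L^2(\T)$, $m\in\N$, $r\ge0$, and $1\le q\le2$,
\[
\sum_{s\ge m}\|\Pi_sf\|_2^2\le\frac{[f]_2^2}{m},\qquad
\sum_{s\in J_r}\|\Pi_sf\|_2^q\le2^{r(1-q)}[f]_2^q.
\]
\item Let $p\in\{2,\infty\}$, and suppose that $f_r\in C^1(\T)$ satisfy $\|f_r\|_p\le a$ and $\|f_r'\|_p\le a2^{2^{r+1}}$ for all $r\ge0$. Then $f\defeq\sum_{r\ge0}2^{-r/2}f_r$ satisfies $\|f\|_p+[f]_p\le Ca$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Average the identity $\|\Delta_tf\|_2^2=\sum_k(2-2\cos2\pi kt)|\widehat f(k)|^2$ over $0\le t\le2^{-m}$. For $|k|\ge2^m$, the average of the weight is at least $2-1/\pi>1$, which proves the first bound. The second follows from the first, with $m=2^r$, by H\"older's inequality on the $2^r$ indices in $J_r$.

(ii) The bound for $\|f\|_p$ is immediate. Let $|t|\le2^{-m}$. If $2^r\le m/4$, then $\|\Delta_tf_r\|_p\le|t|\,\|f_r'\|_p\le a2^{-m/2}$. For the other $r$, use $\|\Delta_tf_r\|_p\le2a$. Thus
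\[
\|\Delta_tf\|_p\le Ca2^{-m/2}+2a\sum_{2^r>m/4}2^{-r/2}\le Cam^{-1/2}.\qedhere
\]
\end{proof}

\section{Diffeomorphisms with a prescribed second derivative}\label{sec:prescribed}

\subsection{The fixed point}

We write~\eqref{eq:basic} as an equation for a single unknown $v$, with $\psi=Mv$ and $\tau=\widehat v(0)$.

\begin{proposition}\label{prop:fixed-point}
There is $\kappa_0>0$, depending only on $c$, with the following property. If $G\in C^0(\T)$ and $\|G\|_\infty+[G]_\infty\le\kappa\le\kappa_0$, then some $v\in L^2(\T)$ satisfies
\begin{equation}\label{eq:fixed-point}
v-\widehat v(0)=\bigl(G-\widehat v(0)\bigr)\,e^{M(v-\Delta_\alpha v)}
\end{equation}
and
\begin{equation}\label{eq:v-bounds}
\|v\|_2\le1,\qquad[v]_2\le1,\qquad[v-G]_2\le C\kappa^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathcal N(v)\defeq e^{M(v-\Delta_\alpha v)}-1$. By~\eqref{eq:exp}, $\mathcal N$ is Lipschitz from $\{\|v\|_2\le1/3\}$ to $L^2$, with a constant $L\ge1$ that depends only on $c$. Take $\kappa_0\defeq1/(10L)$. Equation~\eqref{eq:fixed-point} says that $v$ is a fixed point of
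\[
\mathcal Tv\defeq G+\bigl(G-\widehat v(0)\bigr)\mathcal N(v).
\]
On the ball $\{\|v\|_2\le2\kappa\}$, we have $\|G-\widehat v(0)\|_\infty\le3\kappa$ and, since $\mathcal N(0)=0$, also $\|\mathcal N(v)\|_2\le2L\kappa$. So for $v,w$ in this ball,
\[
\|\mathcal Tv\|_2\le\kappa+6L\kappa^2\le2\kappa,\qquad
\|\mathcal Tv-\mathcal Tw\|_2\le5L\kappa\|v-w\|_2\le\tfrac12\|v-w\|_2.
\]
The contraction principle gives a fixed point $v$ in the ball.

Because $\mathcal N$ commutes with translations, $\|\Delta_t\mathcal N(v)\|_2\le L\|\Delta_tv\|_2$. Applying $\Delta_t$ to the identity $v-G=(G-\widehat v(0))\mathcal N(v)$, we get
\[
\|\Delta_t(v-G)\|_2
\le2L\kappa\|\Delta_tG\|_\infty+3L\kappa\|\Delta_tv\|_2
\le5L\kappa\|\Delta_tG\|_\infty+\tfrac12\|\Delta_t(v-G)\|_2.
\]
Hence $[v-G]_2\le10L\kappa^2\le\kappa$, and $[v]_2\le2\kappa\le1$.
\end{proof}

\subsection{Regularity of the map and its conjugacy}

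For the rest of this section, $G$, $\kappa$, and $v$ are as in Proposition~\ref{prop:fixed-point}. Define
\begin{equation}\label{eq:h-F}
\psi\defeq Mv,\quad\tau\defeq\widehat v(0),\quad Z\defeq\int_\T e^\psi,\quad
h(x)\defeq\frac1Z\int_0^xe^\psi,\quad F\defeq h\circ R_\alpha\circ h^{-1}.
\end{equation}
Jensen's inequality and~\eqref{eq:exp} give $1\le Z\le C$. So $h\in\mathcal D^0(\T)$ is absolutely continuous, $h(0)=0$, and $h'=e^\psi/Z>0$ almost everywhere.

\begin{proposition}\label{prop:regularity}
Let $1<p<\infty$.
\begin{enumerate}
\item The map $h^{-1}$ is absolutely continuous, and $\|h'\|_p+\|(h^{-1})'\|_p\le C_p$.
\item $F\in\mathcal F_\alpha^2$, and $F''\circ h=Z(G-\tau)$.
\item $d_2(F,R_\alpha)+[F'']_\infty\le C\kappa$.
\item $h'\in B^0_{p,2}(\T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Applying~\eqref{eq:exp} to $\pm v$ gives $\|h'\|_p+\|1/h'\|_p\le C_p$. Put $f\defeq(1/h')\circ h^{-1}$. The substitution $y=h(x)$ shows that $\int_0^{h(x)}f=x$ and $\int_\T f^p=\int_\T(h')^{1-p}\le C_p$. The first identity says that $h^{-1}$ is a primitive of $f$.

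(ii) The function $\varphi\defeq\Delta_\alpha\psi$ has distributional derivative $v-\tau\in L^2$, so we may take it to be absolutely continuous. Almost everywhere, we have
\[
h'\circ R_\alpha=e^\varphi h',\qquad
(e^\varphi)'=e^\varphi(v-\tau)=Z(G-\tau)h',
\]
where the last equality is~\eqref{eq:fixed-point}. Integrate both identities from $0$ to $h^{-1}(y)$ and change variables:
\[
F(y)-F(0)=\int_0^ye^{\varphi\circ h^{-1}},\qquad
e^{\varphi(h^{-1}(y))}-e^{\varphi(0)}=\int_0^yZ(G-\tau)\circ h^{-1}.
\]
Both integrands are continuous. Hence $F$ is $C^2$, with $F'=e^{\varphi\circ h^{-1}}>0$ and $F''=Z(G-\tau)\circ h^{-1}$. Since $F^n(0)=h(n\alpha)=n\alpha+O(1)$, we have $\rho(F)=\alpha$.

(iii) The function $(F-R_\alpha)\circ h=\Delta_\alpha(h-\id)$ has zero mean, and so does $F'-1$. Thus $F-R_\alpha$ and its derivative each vanish somewhere, and $d_2(F,R_\alpha)\le\|F''\|_\infty\le C\kappa$. If $|t|\le2^{-m}$, then (i) and the Cauchy--Schwarz inequality give $|h^{-1}(y+t)-h^{-1}(y)|\le C2^{-m/2}$. Applying~\eqref{eq:subadditive} to $G$, with $\lceil m/2\rceil$ in place of $m$, we conclude that $\|\Delta_tF''\|_\infty\le C\kappa m^{-1/2}$.

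(iv) Write $\chi(\xi)-\chi(2\xi)=\int_\R K(y)e^{2\pi i\xi y}\,dy$. The function $K$ is a Schwartz function with integral zero, so
\[
\mathsf P_jf=\int_\R K(y)\,\Delta_{2^{-j}y}f\,dy\qquad(f\in L^1(\T),\ j\ge1).
\]
Taylor's formula gives $|\Delta_t(e^\psi)-e^\psi\Delta_t\psi|\le(\Delta_t\psi)^2(e^\psi+e^{\psi\circ R_t})$. For $t=2^{-j}y$, we deduce from~\eqref{eq:exp}, \eqref{eq:M-Lp}, \eqref{eq:subadditive}, and $[v]_2\le1$ that
\[
\|\Delta_t(e^\psi)-e^\psi\Delta_t\psi\|_p
\le C_p\|M\Delta_tv\|_{4p}^2\le C_p\|\Delta_tv\|_2^2\le C_p\frac{(1+|y|)^2}{j}.
\]
Integration against $K$ now yields
\[
\|\mathsf P_j(e^\psi)\|_p\le\|e^\psi\|_{2p}\|M\mathsf P_jv\|_{2p}+\frac{C_p}j\le C_p\Bigl(\|\mathsf P_jv\|_2+\frac1j\Bigr).
\]
The right-hand side is square summable in $j$ because $v\in L^2$.
\end{proof}

\subsection{A necessary condition at the Besov endpoint}

The next lemma lets us rule out $F''\in B^0_{2,1}$ by looking at the datum alone.

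\begin{lemma}\label{lem:endpoint}
If $F''\in B^0_{2,1}(\T)$, then $\sum_{s\ge0}|\widehat G(n_s)|<\infty$.
\end{lemma}

\begin{proof}
A change of variables, H\"older's inequality, and $\|(h^{-1})'\|_4\le C$ give
\begin{equation}\label{eq:composition}
\|f\circ h\|_{3/2}\le C\|f\|_2\qquad(f\in L^2(\T)).
\end{equation}
In particular, $Z(G-\tau)=\sum_{j\ge0}(\Pi_jF'')\circ h$ in $L^{3/2}$. It is therefore enough to prove, for $g\defeq\Pi_jF''$ and uniformly in $j$, that
\[
\sum_{s\ge0}|\widehat{g\circ h}(n_s)|\le C\|g\|_2.
\]
Since $\|(g\circ h)'\|_1=\|g'\|_1\le2\pi2^{j+1}\|g\|_2$, we have $|\widehat{g\circ h}(n_s)|\le2^{j+1-s}\|g\|_2$. This handles the terms with $s\ge j$.

For the remaining terms, let $j\ge1$ and choose phases $\theta_s$ such that
\[
\sum_{s<j}|\widehat{g\circ h}(n_s)|=\int_\T(g\circ h)\Phi,\qquad
\Phi(x)\defeq\sum_{s<j}\cos(2\pi n_sx+\theta_s).
\]
Then $\|\Phi'\|_\infty\le C2^j$, and $\|\Phi\|_6\le C\sqrt j$ by Lemma~\ref{lem:exponential}. Split $\psi=\psi_-+\psi_+$, where $\psi_-\defeq\sum_{s<j}\Pi_s\psi$. By Lemma~\ref{lem:logarithmic}(i) and~\eqref{eq:v-bounds}, we have $\|\sum_{s\ge j}\Pi_sv\|_2\le j^{-1/2}$ and $\|\Pi_sv\|_2\le C(s+1)^{-1/2}$. Hence~\eqref{eq:exp}, Lemma~\ref{lem:divisors}(ii), and Bernstein's inequality give
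\[
\|1-e^{\psi_+}\|_6\le\frac C{\sqrt j},\qquad
\|e^{-\psi_-}\|_6\le C,\qquad
\|\psi_-'\|_\infty\le C\sum_{s<j}\frac{2^s}{\sqrt{s+1}}\le\frac{C2^j}{\sqrt j}.
\]
Let $g_1$ be the primitive of $g$ with zero mean, so that $\|g_1\|_2\le2^{-j}\|g\|_2$. Since $(g\circ h)e^{\psi_+}=Z(g_1\circ h)'e^{-\psi_-}$, integration by parts gives
\[
\int_\T(g\circ h)\Phi
=\int_\T(g\circ h)\,(1-e^{\psi_+})\Phi
-Z\int_\T(g_1\circ h)\,e^{-\psi_-}(\Phi'-\psi_-'\Phi).
\]
By H\"older's inequality with exponents $3/2,6,6$ and by~\eqref{eq:composition}, the right-hand side is at most $C\|g\|_2+C2^j\|g_1\|_2\le C\|g\|_2$.
\end{proof}

\section{An explicit datum with unbounded potential}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\delta<1$ be a parameter. No constant below depends on it.

\medskip\noindent\textbf{The datum.}
For $r\ge0$, define
\begin{equation}\label{eq:datum}
u_r(x)\defeq2^{-r}\sum_{s\in J_r}\cos(2\pi n_sx),\qquad
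S_r\defeq2^{r/2}Au_r,\qquad
G\defeq\delta^2\sum_{r\ge0}2^{-r/2}\sin(\delta S_r).
\end{equation}
The last series converges uniformly, so $G$ is continuous. We compare it with the $L^2$ function
\[
W\defeq\sum_{r\ge0}2^{-r/2}S_r,\qquad\text{for which}\qquad MW=\sum_{r\ge0}u_r.
\]
Since $|\lambda_{n_s}|\le C$, we have $\|S_r\|_*\le C$ and $\|S_r'\|_\infty\le C2^{2^{r+1}}$. Lemma~\ref{lem:exponential} gives $\|S_r\|_4\le C$. The functions $f_r\defeq\sin(\delta S_r)-\delta S_r$ satisfy
\[
|f_r|\le\delta^2S_r^2,\qquad|f_r'|\le\delta^2|S_r|\,|S_r'|.
\]
Apply Lemma~\ref{lem:logarithmic}(ii) to $\sin(\delta S_r)$ with $p=\infty$, and to $f_r$ with $p=2$. The result is
\[
\|G\|_\infty+[G]_\infty\le C\delta^2,\qquad[G-\delta^3W]_2\le C\delta^4.
\]
For small $\delta$, Proposition~\ref{prop:fixed-point} applies with $\kappa=C\delta^2$. Let $v$ be the solution, and define $\psi$, $h$, and $F$ by~\eqref{eq:h-F}. By~\eqref{eq:v-bounds}, the remainder $E\defeq v-\delta^3W$ also satisfies $[E]_2\le C\delta^4$. Lemma~\ref{lem:logarithmic}(i) with $q=1$ and Lemma~\ref{lem:divisors}(ii) now give, once $\delta$ is small enough,
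\begin{equation}\label{eq:errors}
\sum_{s\in J_r}\|\Pi_s(G-\delta^3W)\|_2\le C\delta^4\le2\pi c\,\delta^3,\qquad
\sum_{s\in J_r}\|\Pi_sME\|_\infty\le C\delta^4\le\frac{\delta^3}4
\end{equation}
for every $r\ge0$.

\medskip\noindent\textbf{The map.}
By Proposition~\ref{prop:regularity}, $F\in\mathcal F_\alpha^2$ and $d_2(F,R_\alpha)+[F'']_\infty\le C\delta^2$. Taking $m=\lfloor\log_2(1/t)\rfloor$ in the definition of the seminorm, we get
\[
\omega_{F''}(t)\le C\delta^2(\ln(1/t))^{-1/2}\qquad(0<t\le1/2).
\]
For $1<q\le2$, Lemma~\ref{lem:logarithmic}(i) gives
\[
\mathcal B_q(F'')\le\|\Pi_0F''\|_2+\Bigl(\sum_{r\ge0}2^{r(1-q)}\Bigr)^{1/q}[F'']_2\le C_q\delta^2,
\]
and $\mathcal B_q\le\mathcal B_2$ for $q>2$. We fix $\delta$ so small that these bounds give $\mathfrak d_{q_*}(F,R_\alpha)<\varepsilon$ and assertion (ii).

For $s\in J_r$, \eqref{eq:lambda} gives $|\widehat W(n_s)|=2^{-r-1}|\lambda_{n_s}|\ge4\pi c\,2^{-r}$. By the first bound in~\eqref{eq:errors},
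\[
\sum_{s\in J_r}|\widehat G(n_s)|\ge4\pi c\,\delta^3-2\pi c\,\delta^3=2\pi c\,\delta^3\qquad(r\ge0).
\]
Thus $\sum_s|\widehat G(n_s)|=\infty$, and Lemma~\ref{lem:endpoint} shows that $F''\notin B^0_{2,1}(\T)$. This completes assertion (i).

\medskip\noindent\textbf{The conjugacy.}
By construction, $h$ is the normalized conjugacy of $F$ and $h'>0$ almost everywhere. The rest of assertion (iii) is contained in Proposition~\ref{prop:regularity}.

To prove (iv), let $\ell\in\N$ and $N\defeq2^{2^\ell}$, and consider the Fej\'er mean at the origin,
\[
\sigma(f)\defeq\sum_{|k|<N}\Bigl(1-\frac{|k|}N\Bigr)\widehat f(k).
\]
The Fej\'er kernel is nonnegative and has integral one, so $\sigma(f)\le\esssup f$ and $|\sigma(f)|\le\|f\|_\infty$. We apply $\sigma$ to
\[
\psi=\delta^3\sum_{r\ge0}u_r+ME.
\]
The Fourier coefficients of each $u_r$ are nonnegative and add up to $1$, so $\sigma(u_r)\ge0$. For $r\le\ell-2$ they are supported in $|k|\le N/2$, so $\sigma(u_r)\ge1/2$. The only blocks of $ME$ that contribute to $\sigma$ have indices in $\{0\}\cup J_0\cup\dots\cup J_{\ell-1}$. The second bound in~\eqref{eq:errors} therefore yields
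\[
\esssup\psi\ge\sigma(\psi)\ge\frac{(\ell-1)\delta^3}2-\frac{\ell\delta^3}4-\|\Pi_0ME\|_\infty.
\]
Letting $\ell\to\infty$, we conclude that $h'=e^\psi/Z\notin L^\infty(\T)$. Every conjugacy between $F$ and $R_\alpha$ has the form $h\circ R_\theta$, so none of them is $C^1$.
\end{proof}

\end{document}
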